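\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\trans{^{\rm T}}
\def\pr{{\rm pr}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\cX{{\cal X}}
\def\cL{{\cal L}}
\def\cI{{\cal I}}
\def\cT{{\cal T}}
\def\cC{{\cal C}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{Efficient Estimation of the Quantile Regression Process\\ under Covariate-Dependent Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the semiparametric efficiency bound for the censored quantile
regression model of Portnoy and of Peng and Huang, in which all
conditional quantiles up to a given level are linear in the covariates,
and we construct an estimator that attains it. A regression within each
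risk set splits the score into two orthogonal martingales and reduces
efficient estimation to a linear two-point boundary value problem. The
estimator is efficient as a process in the quantile level. It needs no
model for the censoring distribution, which may have atoms and may depend
on the covariates without any smoothness, and its expansion is uniform
over such distributions. With continuous covariates, the Peng--Huang
estimator can be efficient at all levels only if the accelerated failure
time model holds. The efficiency loss of any estimator that ignores the
data above the level of interest can be arbitrarily large.
\end{abstract}

\section{Introduction}

Quantile regression \citep{kb1978} has become a standard alternative to
the Cox and accelerated failure time models in survival analysis. Its
coefficients are read on the time scale, and they may differ between
early and late failures. Let $T$ be the event time, usually after taking
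logarithms, and let $X\in{\mathbb R}^p$ be the covariates. The model is
\begin{equation}\label{eq:model0}
\pr\{T\le X\trans\beta_\tau\mid X\}=\tau,\qquad 0<\tau\le\tau_U,
\end{equation}
where the curve $\tau\mapsto\beta_\tau$ is unspecified. An upper limit
$\tau_U<1$ is used because censoring typically hides the top quantiles.
The censoring time $C$ is assumed to be independent of $T$ given $X$.

If only one quantile is modeled, the usual methods either observe $C$ on
every subject \citep{powell1986,np1990} or estimate a conditional
distribution given all the covariates \citep{ww2009,lt2013}.
\citet{portnoy2003} and \citet{ph2008} showed that (\ref{eq:model0})
removes this need, since the curve can be traced upward from $\tau=0$.
Their approach was developed further by \citet{huang2010},
\citet{vwd2014} and \citet{he2022}, among others. This work provides
root-$n$ consistent estimators with Gaussian limits. It does not say how
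small the limiting variance can be, or how to reach the minimum. For
uncensored data, information bounds were studied by \citet{kato} and
\citet{chen2017}, and the latter paper gives a nearly efficient one-step
estimator built on finitely many levels. A finite set of levels does not
suffice under random censoring, because the contribution of a censored
subject depends on the exact level at which that subject leaves. To our
knowledge, neither the bound nor an efficient estimator has been obtained
for the censored model (\ref{eq:model0}).

We solve this problem with an idea that \citet{zml2017} used for
dimension reduction. They write the scores of an index model as
martingale integrals and project within the risk set. The residual is
orthogonal to every hazard in the nuisance space. Hence the estimating
equation is insensitive to errors in that hazard, and the censoring
distribution enters only through averages over the subjects at risk. In
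(\ref{eq:model0}), we form risk sets at equal quantile levels in place of
equal times. The local nuisance is then the derivative of the coefficient
curve, which cannot be estimated at the root-$n$ rate. Projecting it out
leaves a second martingale that carries information about the curve
itself. The Peng--Huang equation makes no use of this martingale.

We obtain three results. 1) The efficiency bound is the Green's function
of an explicit linear differential system, and knowing the censoring
distribution does not lower it. 2) The bound is attained, jointly over
quantile levels, by solving about $n^{1/2}$ linear programs and one
linear boundary value problem on each half of the sample. The smoothness
we require is a square integrable second derivative of the curve, which
the bound itself involves. We require none of the covariate or censoring
distributions. 3) With continuous covariates, an estimator that only works
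upward in $\tau$ is inefficient unless the model is of location-scale
form above the level of interest. The loss is unbounded, so it cannot be
repaired by reweighting the Peng--Huang equation.

Section \ref{sec:method} derives the efficient influence function and the
estimator. Section \ref{sec:asym} gives the conditions and the main
theorems. Section \ref{sec:compare} compares the estimator with the
existing ones, and Section \ref{sec:discuss} discusses the scope of the
results. All proofs are in the Appendix.

\section{Methodology Development}\label{sec:method}

We observe $n$ independent copies of $(X,Z,\Delta)$, where $Z=\min(T,C)$
and $\Delta=I(T\le C)$. The distribution of $T$ given $X$ is continuous,
with cumulative hazard $\Lambda(\cdot,X)$. We index quantiles by the
\emph{level} $s=-\log(1-\tau)$, and write $Q(s,x)$ for the conditional
quantile at level $s$. With $S=-\log(1-\tau_U)$, the model becomes
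\begin{equation}\label{eq:model}
Q(s,x)=x\trans\beta(s),\qquad 0<s\le S.
\end{equation}
The quantiles above level $S$ and the law of $(X,C)$ are unrestricted.
Conditions C1--C4 of Section \ref{sec:asym} are in force throughout. A
prime denotes a derivative in $s$, and $|\cdot|$ is the Euclidean or
operator norm.

The variable $T^*=\Lambda(T,X)$ is standard exponential and independent
of $(X,C)$. Put $V=\Lambda(Z,X)$ and
\[
N(s)=\Delta I(V\le s),\qquad Y(s)=I(V\ge s),\qquad
M(s)=N(s)-\int_0^sY(u)du .
\]
Given $(X,C)$, $M$ is a martingale with predictable variation
$\int Y\,du$. Define the speed and direction of the curve, and a rescaled
covariate, by
\[
\rho(s)=|\beta'(s)|,\qquad v(s)=\frac{\beta'(s)}{\rho(s)},\qquad
w(s,x)=\frac{x}{x\trans v(s)} .
\]
Then $v\trans w=1$ and $w'=-(w\trans v')w$. Displacing $\beta(s)$ by
$\rho(s)\theta(s)$ changes the cumulative hazard at $x\trans\beta(s)$ by
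$w(s,x)\trans\theta(s)$, to first order. Let $\HH$ be the space of
absolutely continuous $\theta:[0,S]\to{\mathbb R}^p$ with $\theta(0)=0$
and $\theta'\in L_2$.

We consider submodels that make three changes together. They replace
$Q(s,x)$ by $Q(s,x)+\eps x\trans h(s)$, where $h$ is smooth with compact
support in $(0,S_1)$ and $S_1>S$ is given in Section \ref{sec:asym}. They
multiply the hazard of $T^*$ by $e^{\eps k(s,x)}$, where $k$ is bounded,
smooth in $s$ and zero outside a compact set of levels above $S$. Finally
they tilt the law of $(X,C)$ by $1+\eps k_0$, where $k_0$ is bounded with
mean zero.

\begin{Pro}\label{pro:tangent}
For small $\eps$, these submodels satisfy (\ref{eq:model}) with
coefficient $\beta+\eps h$. They are differentiable in quadratic mean.
Their scores form a linear space whose closure is the orthogonal sum
$\cT_1\oplus\cT_2\oplus\cT_3$, where $\cT_1$ is the closure of the
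variables $E\{k_0(X,C)\mid X,Z,\Delta\}$ and
\[
\cT_2=\left\{\int_S^\infty k\,dM:\ E\int_S^\infty k(s,X)^2Y\,ds<\infty\right\},\qquad
\cT_3=\left\{\int_0^S(w\trans\theta)'dM:\ \theta\in\HH\right\}.
\]
The component of the score in $\cT_3$ is $-\int_0^S(w\trans\theta)'dM$
with $\theta=h/\rho$.
\end{Pro}

The integrand $(w\trans\theta)'=w\trans\theta'+(w')\trans\theta$ involves
both $\theta$ and $\theta'$. To separate them, we regress $w'$ on $w$
among the subjects at risk at level $s$. Let
\begin{equation}\label{eq:moments}
A=E(Yww\trans),\quad \Gamma=A^{-1}E\{Yw(w')\trans\},\quad
r=w'-\Gamma\trans w,\quad R=E(Yrr\trans).
\end{equation}
Then $E(Ywr\trans)=0$ and
\begin{equation}\label{eq:split}
(w\trans\theta)'=w\trans(\theta'+\Gamma\theta)+r\trans\theta .
\end{equation}
The information in direction $\theta$ is therefore
\begin{equation}\label{eq:info}
\cI(\theta)=E\int_0^S\{(w\trans\theta)'\}^2Y\,ds
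=\int_0^S\{(\theta'+\Gamma\theta)\trans A(\theta'+\Gamma\theta)+\theta\trans R\theta\}ds .
\end{equation}
This quadratic form is familiar from linear smoothing theory
\citep{rts1965}, and we use the Hamiltonian system associated with it
there. Put
\[
H=\begin{pmatrix}-\Gamma&A^{-1}\\ R&\Gamma\trans\end{pmatrix},\qquad
f=\begin{pmatrix}A^{-1}w\\ -r\end{pmatrix}.
\]
For a bounded measurable $U=(U_1;U_2):[0,S]\to{\mathbb R}^{2p}$ with
$U(0)=0$, let $z=(z_1;z_2)=\cL_HU$ solve
\begin{equation}\label{eq:bvp}
z(s)=z(0)+\int_0^sH(u)z(u)du+U(s),\qquad z_1(0)=0,\quad z_2(S)=0 .
\end{equation}
A semicolon denotes vertical stacking. The solution exists and is unique
by Lemma \ref{lem:bvp} below. For $0<t\le S$, let $(\Theta_t;\Pi_t)$ be
the matrix solution for the input $U(s)=(0;-I_p)I(s\ge t)$, and define
\begin{equation}\label{eq:eif}
g_t=(\Theta_t\trans w)'=\Pi_t\trans A^{-1}w+\Theta_t\trans r,\qquad
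\phi_t=-\rho(t)\int_0^Sg_t(s,X)dM(s).
\end{equation}
Theorem \ref{th:bound} shows that $\phi_t$ is the efficient influence
function for $\beta(t)$.

Three features of (\ref{eq:eif}) guide the construction of an estimator.
First, the censoring distribution appears only in the risk set averages
(\ref{eq:moments}), and these need no smoothing in $X$.

Second, suppose that levels are computed from a pilot curve
$\beta+\rho\theta$. The failure intensity is then close to
$Y\{1+(w\trans\theta)'\}$. By (\ref{eq:split}), integrating $f$ against
$dN-Y\,ds$ gives a process with drift $(\theta'+\Gamma\theta;-R\theta)$.
The operator $\cL_H$ maps the integral of this drift to $(\theta;0)$, so
it recovers the error of the pilot.

Third, if the regression is carried out in the observed risk sets, the
orthogonality of $w$ and $r$ holds exactly in the sample. The term in
$\theta'$ then cancels from the second block, although $\theta'$ may be
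far larger than $n^{-1/2}$. Since $v\trans w=1$, the compensator cancels
as well, and that block becomes a sum of residuals over the failures. It
is the counterpart of the estimating equation of \citet{zml2017}.

The procedure is as follows. For simplicity $n$ is even, and we divide the
sample into two halves as in \citet{schick1986}.

\begin{enumerate}
\item Let $\ell=\lceil\log n\rceil$, $K=\ell\lceil n^{1/2}/\ell\rceil$ and
$s_k=S(k/K)^{3/2}$. On the first half, for $k=1,\dots,K$ in turn, let
$\gamma_k$ minimize
\begin{equation}\label{eq:lp}
\sum_i\{\Delta_i(X_i\trans\gamma-Z_i)_+-\sigma_{ik}X_i\trans\gamma\},
\end{equation}
where $\sigma_{ik}$ is the smallest $s_j$ with $1\le j<k$ and
$Z_i<X_i\trans\gamma_j$, and $\sigma_{ik}=s_k$ if there is none. Let
$\wt\beta$ interpolate the points $(s_k,\gamma_k)$,
$k=\ell,2\ell,\dots,K$, linearly, and be constant on $[0,s_\ell]$.

\item Choose an integer $J$. Put $\eta=S/J$ and
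$\cC_j=[j\eta,(j+1)\eta]$. For $1\le j<J$ let
$D_j=\wt\beta\{(j+1)\eta\}-\wt\beta(j\eta)$. Set $\wh\rho=|D_j|/\eta$ on
$\cC_j$ and $\wh v(j\eta)=D_j/|D_j|$. Interpolate $\wh v$ linearly, and
keep it constant on the first and last cells.

\item On the second half, set
\[
\wt Y_i(s)=I\{Z_i\ge X_i\trans\wt\beta(s)\},\quad
\wt N_i(s)=\Delta_iI\{Z_i\le X_i\trans\wt\beta(s)\},\quad
\wh w(s,x)=\frac{x}{x\trans\wh v(s)}.
\]
Form $\wh A,\wh\Gamma,\wh r,\wh R$ from (\ref{eq:moments}), with $\wt Y$,
$\wh w$ and the average over this half in place of $Y$, $w$ and $E$.
These give $\wh H$ and $\wh f$. Compute
\[
\wh U(s)=\frac2n\sum_i\int_{(0,s]}\wh f(u,X_i)\{d\wt N_i(u)-\wt Y_i(u)du\}.
\]

\item Let $\wh\theta$ be the first block of $\cL_{\wh H}\wh U$, and form
$\wt\beta-\wh\rho\,\wh\theta$ on $[\eta,S]$. Repeat with the halves
exchanged. The estimator $\wh\beta$ is the average of the two curves.
\end{enumerate}

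Step 1 is the grid algorithm of \citet{ph2008}, except that a subject who
has once been crossed never returns to the risk set. Recording the first
crossing is borrowed from \citet{portnoy2003}. Here it lets us avoid
continuity assumptions on the censoring. If any step is undefined,
$\wh\beta$ may be set arbitrarily; the probability of this tends to zero.

\section{Asymptotics}\label{sec:asym}

We assume that the following conditions hold for some $S_1>S$ and
$b<\infty$. The procedure uses neither constant.

\begin{enumerate}[label=C\arabic*]
\item ({\itshape The covariates.}) $|x|\le b$ on the support $\cX$ of $X$.

\item ({\itshape The quantile function.}) For $x\in\cX$, $Q(\cdot,x)$ has
a positive, locally absolutely continuous derivative on $(0,S_1]$, and
\[
s\int_{s/2}^s\{Q''(u,x)/Q'(u,x)\}^2du\le b,\qquad 0<s\le S_1 .
\]

\item ({\itshape The direction.}) $x\trans v(s)\ge1/b$ for $x\in\cX$ and
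$0<s\le S$, and $\int_0^S|v'|^2ds\le b$.

\item ({\itshape The censoring.}) The smallest eigenvalue of
$E\{XX\trans Y(S_1)\}$ is at least $1/b$, and $\pr(V\le s)\to0$ as
$s\to0$.

\item ({\itshape The number of cells.}) $J\to\infty$ and
$J^4(\log n)^6/n\to0$.
\end{enumerate}

Condition C2 says that the Fisher information for location is locally
finite, in a form that lets $Q'$ diverge at level zero. Conditions C2 and
C3 hold, for example, if $Q(s,x)=x\trans\{\beta^0(s)+q_0(s)v_0\}$ has a
positive derivative, where $\beta^0$ is twice continuously differentiable
on $[0,S_1]$, $x\trans v_0>0$ on $\cX$, and $q_0$ is the quantile
function of an extreme value, logistic or normal error. The first part of
C4 is an identifiability condition. It allows parts of $\cX$ to be
entirely censored before level $S$. The second part is automatic when
$Q(0+,x)=-\infty$. Censoring may thus be discrete, or be an arbitrary
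measurable function of $X$. Condition C5 allows $J\asymp n^a$ for any
$0<a<1/4$.

We call a class of distributions \emph{uniform} if C1--C4 hold with the
same $b$ and $S_1$, the convergence in C4 is uniform, and the functions
$v'$ lie in a compact subset of $L_2(0,S)$. A single distribution is a
uniform class. In what follows, the symbols $O_p$ and $o_p$ and the
phrase ``with probability tending to one'' hold uniformly over any such
class.

Three lemmas describe the boundary value problem, the pilot and the
estimated direction. We write $\lesssim$ and $\asymp$ for relations that
hold up to constants depending only on $(b,p,S,S_1)$.

\begin{Lem}\label{lem:bvp}
Let $H$ be integrable, of the above block form, with symmetric
nonnegative definite off-diagonal blocks. Then (\ref{eq:bvp}) has a unique
solution. If $\bar H$ is another such matrix function, then
\[
\|\cL_HU\|_\infty\le c\|U\|_\infty,\qquad
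\|\cL_{\bar H}U-\cL_HU\|_\infty\le c\|\bar H-H\|_1\|U\|_\infty,
\]
where $c$ depends only on an upper bound for $\|H\|_1$ and $\|\bar H\|_1$.
\end{Lem}

\begin{Lem}\label{lem:pilot}
Let $a(s,x)=\Lambda\{x\trans\wt\beta(s),x\}$ and
$\zeta_n=\ell^{3/2}n^{-3/4}$. Let $\theta=(\wt\beta-\beta)/\rho$ on
$[s_\ell,S]$, extended linearly to $\theta(0)=0$. Under C1--C4, with
probability tending to one, $a(\cdot,x)$ takes values in $(0,S_1)$ and is
Lipschitz with $0\le a'\lesssim1$, for all $x\in\cX$. Moreover,
\[
\|\theta\|_\infty=O_p(n^{-1/2}),\qquad
\sup_{0\le s\le S,\,x\in\cX}|a(s,x)-s-w(s,x)\trans\theta(s)|=O_p(\zeta_n).
\]
\end{Lem}

\begin{Lem}\label{lem:direction}
For $0\le j<J$ let $\kappa_j^2=\eta+\int_{\cC_j\cup\cC_{j+1}}|v'|^2$,
taking $v'=0$ beyond $S$. Under C1--C5, $\sum_j\kappa_j^2\lesssim1$ and
$\max_j\kappa_j\to0$. With probability tending to one, for all $j$,
\[
|\wh v-v|\lesssim\eta^{1/2}\kappa_j,\qquad
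|\wh v'|\lesssim\eta^{-1/2}\kappa_j\qquad\text{on }\cC_j .
\]
Also $\|\wh v'-v'\|_2=o_p(1)$, and $\sup_{[t_0,S]}|\wh\rho/\rho-1|=o_p(1)$
for each $t_0>0$.
\end{Lem}

\begin{Th}\label{th:bound}
Under C1--C4, $\phi_t$ is the efficient influence function for $\beta(t)$,
and
\[
\Sigma(t,u)\equiv E(\phi_t\phi_u\trans)=\rho(t)\rho(u)\Theta_u(t),\qquad
c\trans\Sigma(t,t)c=\rho(t)^2\sup_{0\ne\theta\in\HH}\frac{\{c\trans\theta(t)\}^2}{\cI(\theta)}
\]
for $c\in{\mathbb R}^p$. If an estimator of
$\{\beta(t_1),\dots,\beta(t_d)\}$ is regular along the submodels of
Proposition \ref{pro:tangent}, its limit law is the convolution of the
centered normal law with covariance $\{\Sigma(t_i,t_j)\}$ and some other
law. The bound is the same when the law of $(X,C)$ is known.
\end{Th}

\begin{Th}\label{th:eff}
Under C1--C5, for each $0<t_0<S$, and uniformly over any uniform class,
\[
\sup_{t_0\le t\le S}\frac1{\rho(t)}\left|\wh\beta(t)-\beta(t)
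-\frac1n\sum_{i=1}^n\phi_t(X_i,Z_i,\Delta_i)\right|=o_p(n^{-1/2}).
\]
At each distribution satisfying C1--C4, $n^{1/2}(\wh\beta-\beta)$
converges weakly in the supremum norm on $[t_0,S]$ to a centered Gaussian
process with covariance $\Sigma$. The estimator is regular, and hence
efficient.
\end{Th}

For inference, let $\wh\Theta_u$ be computed from $\wh H$ in place of $H$.
The proof of Theorem \ref{th:eff} shows that $\|\wh H-H\|_1=o_p(1)$. By
Lemmas \ref{lem:bvp} and \ref{lem:direction},
$\wh\rho(t)\wh\rho(u)\wh\Theta_u(t)$ is then consistent for
$\Sigma(t,u)$, uniformly on $[t_0,S]^2$. No resampling is needed.

\section{Efficiency Comparison}\label{sec:compare}

We call an estimator of $\beta(t)$ \emph{forward} if it is asymptotically
linear with an influence function of the form $\int_0^tk_t(s,X)dM(s)$. To
first order, such an estimator ignores what happens above level $t$. The
linear expansion of the Peng--Huang estimator \citep{ph2008,he2022} has
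this form, with $k_t(s,X)$ linear in $X$. The estimator of
\citet{huang2010} is asymptotically equivalent to it. Replacing $X$ by
other weights in the Peng--Huang equation changes $k_t$ but not the range
of integration.

\begin{Pro}\label{pro:compare}
Assume C1--C4. Suppose that the first component of $X$ is one and that the
others have a joint Lebesgue density.
\begin{enumerate}[label=(\roman*)]
\item If a forward estimator of $\beta(t)$ is efficient, where $t<S$, then
$v$ is constant on $[t,S]$. That is, the model is of location-scale form
at these levels.
\item If for every $t<S$ some forward estimator with $k_t(s,X)$ linear in
$X$ is efficient, then all slopes are constant on $(0,S]$. That is, the
accelerated failure time model holds at these levels.
\item Let $p=2$ and $0<t<S$. For every $\delta>0$ there is a distribution
satisfying the assumptions under which the asymptotic variance of the
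slope of $\wh\beta(t)$ is at most $\delta$, while that of every regular
forward estimator is at least $1/t$.
\end{enumerate}
\end{Pro}

Varying slopes are the usual reason for fitting (\ref{eq:model}), and by
(ii) they make the Peng--Huang estimator inefficient. The additional
information comes from the turning of the curve $\beta$. Where $v'\ne0$,
an error in $\beta(s)$ distorts the failure intensity in a way that no
error in $\beta'(s)$ can imitate, and the residual $r$ detects it.

\section{Discussion}\label{sec:discuss}

We have determined the efficiency bound in the censored quantile
regression model (\ref{eq:model}) and attained it without estimating the
censoring distribution. The results are asymptotic, with $p$ fixed, and we
have not studied finite sample performance. Since the gain depends on a
second derivative of the curve, large samples may be needed to realize all
of it.

The bound refers to the model that is linear up to level $S$. One may be
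willing to assume linearity, together with C2 and C3, up to a higher level
$S'$. The same submodels then give the variational lower bound of Theorem
\ref{th:bound}, with the first integral in (\ref{eq:info}) extended to
$S'$. Continue $\theta\in\HH$ as a constant beyond $S$. There
$|(w\trans\theta)'|\lesssim|v'|\,|w(S,X)\trans\theta(S)|$, and the
Cauchy--Schwarz inequality gives
$E[Y(S)\{w(S,X)\trans\theta(S)\}^2]\le S\,\cI(\theta)$. Thus the variance
of $\wh\beta(t)$ exceeds the new bound by at most a factor
$1+O(\int_S^{S'}|v'|^2)$. If the covariates are continuous and the risk
set becomes empty at a finite level $S'$, the eigenvalue condition in C4
holds for every $S_1<S'$. This factor can then be brought arbitrarily
close to one by the choice of $S$. We do not claim exact attainment in
that limit.

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
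\setcounter{equation}{0}
\setcounter{subsection}{0}

We write $\PP$ for the average over the half sample in use. In the proofs
of Lemmas \ref{lem:pilot} and \ref{lem:direction} and of the expansion in
Theorem \ref{th:eff}, the distribution may vary with $n$ within a uniform
class. Compactness in $L_2$ makes the functions $|v'|^2$ uniformly
integrable.

We use two consequences of C1--C3. Let $1/8\le u/s\le8$. By the
Cauchy--Schwarz inequality, $\log Q'(\cdot,x)$ and $v$ change by
$\lesssim(|u-s|/s)^{1/2}$ between $s$ and $u$. Since
$Q'=\rho\,x\trans v$, it follows that
\begin{equation}\label{eq:holder}
\left|\log\frac{Q'(u,x)}{Q'(s,x)}\right|,\quad
\left|\log\frac{\rho(u)}{\rho(s)}\right|,\quad
\frac{|\beta'(u)-\beta'(s)|}{\rho(s)}\ \lesssim\ \left(\frac{|u-s|}s\right)^{1/2}.
\end{equation}
The first bound holds for $u,s\le S_1$, and the others for $u,s\le S$.
Next, for $s\le S$ let
\[
\xi(s,x,\vartheta)=\Lambda[x\trans\{\beta(s)+\rho(s)\vartheta\},x]-s .
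\]
Apply (\ref{eq:holder}) to the equation
$\int_s^{s+\xi}Q'(u,x)du=\rho(s)x\trans\vartheta$. This gives a constant
$c_0>0$ such that, for $|\vartheta|\le c_0s$, $\xi$ has the sign of
$x\trans\vartheta$ and
\begin{equation}\label{eq:linear}
|\xi|\le\tfrac12\min(s,S_1-S),\qquad |\xi|\asymp|x\trans\vartheta|,\qquad
|\xi-w(s,x)\trans\vartheta|\lesssim|\vartheta|^{3/2}s^{-1/2}.
\end{equation}
Note also that $w$, $A$ and $A^{-1}$ are bounded, and that
$|w'|,|\Gamma|,|r|\lesssim|v'|$. Hence $\|H\|_1\lesssim1$.

\subsection{Proof of Proposition \ref{pro:tangent}}

For small $\eps$, $Q_\eps=Q+\eps x\trans h$ is strictly increasing on
$(0,S_1]$, because $Q'$ is bounded below on the support of $h$. If $T$ has
quantile function $Q_\eps$, then $T^*=\Lambda(T,X)$ has the cumulative
hazard $\Lambda_\eps$ defined by $Q_\eps\{\Lambda_\eps(u),x\}=Q(u,x)$ for
$u<S_1$, and by $\Lambda_\eps(u)=u$ otherwise. Put $\chi=x\trans h/Q'$ and
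$q=\log Q'$. Then $u-\Lambda_\eps(u)=\eps\chi(u)+o(\eps)$ uniformly, and
the hazard $\lambda_\eps=\Lambda_\eps'$ satisfies
\[
\log\lambda_\eps(u)=\int_{\Lambda_\eps(u)}^uq'
-\log\left[1+\eps\frac{x\trans h'\{\Lambda_\eps(u)\}}{Q'\{\Lambda_\eps(u),x\}}\right].
\]
This vanishes outside a fixed compact subinterval of $(0,S_1)$, and it
tends to zero uniformly by (\ref{eq:holder}). By Lebesgue's
differentiation theorem,
$\eps^{-1}\log\lambda_\eps\to q'\chi-x\trans h'/Q'=-\chi'$ almost
everywhere. The quotient is dominated by a multiple of one plus the
Hardy--Littlewood maximal function of $q'$ restricted to a slightly larger
interval. By C2, the convergence therefore holds in $L_2(du\times dP_X)$.

For small $\eps$, the factor $e^{\eps k}$ does not affect the quantiles up
to level $S$. With $\lambda=\lambda_\eps e^{\eps k}$, the likelihood ratio
of an observation is
\[
[1+\eps E\{k_0(X,C)\mid X,Z,\Delta\}]
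\exp\left\{\Delta\log\lambda(V)-\int_0^V(\lambda-1)du\right\}.
\]
The exponent tends to zero uniformly. After division by $\eps$, it
converges in $L_2$ to $\int(k-\chi')dM$. This proves differentiability in
quadratic mean, with score $E(k_0\mid X,Z,\Delta)+\int(k-\chi')dM$. On
$(0,S]$ we have $\chi=w\trans\theta$ with $\theta=h/\rho$.

The three spaces are orthogonal because $M$ is a martingale given $(X,C)$.
By (\ref{eq:info}) and Gronwall's inequality,
$\cI(\theta)\asymp\|\theta'\|_2^2$ on $\HH$, so $\cT_3$ is closed.
Elements of $\HH$ that vanish near zero are dense. For such $\theta$, the
product $\rho\theta$ has a square integrable derivative, and it can be
approximated in the Sobolev norm by smooth $h$ vanishing near zero. Hence
the functions $h/\rho$ are dense in $\HH$. The allowed $k$ give a dense
subset of $\cT_2$, which completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:bvp}}

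Write $(\alpha;\pi)=z-U$ and $(F_1;F_2)=HU$. Then
\[
\alpha'=-\Gamma\alpha+A^{-1}\pi+F_1,\qquad \pi'=R\alpha+\Gamma\trans\pi+F_2,\qquad
\alpha(0)=0,\quad|\pi(S)|\le\|U\|_\infty .
\]
Let ${\cal E}=\int_0^S(\pi\trans A^{-1}\pi+\alpha\trans R\alpha)$ and
$m=\|\alpha\|_\infty+\|\pi\|_\infty$. The terms in $\Gamma$ cancel from
$(\alpha\trans\pi)'$, so integrating this derivative gives
${\cal E}\le c\|U\|_\infty m$. By the Cauchy--Schwarz inequality,
$\int|A^{-1}\pi|$ and $\int|R\alpha|$ are at most
$(\|H\|_1{\cal E})^{1/2}$. Gronwall's inequality, forward for $\alpha$ and
backward for $\pi$, gives $m\le c({\cal E}^{1/2}+\|U\|_\infty)$. Together
these yield $m\le c\|U\|_\infty$, which proves the first bound and
uniqueness.

Uniqueness means that the linear map $z_2(0)\mapsto z_2(S)$ of the
homogeneous initial value problem with $z_1(0)=0$ is injective. It is
therefore onto, and a solution exists. The second bound follows because
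$z=\cL_HU$ satisfies $z=\cL_{\bar H}\{U+\int_0^\cdot(H-\bar H)z\}$. \qed

\subsection{Proof of Lemma \ref{lem:pilot}}

The spacings $\delta_k=s_k-s_{k-1}$ increase with $k$, and
$\delta_k\asymp n^{-1/2}s_k^{1/3}\asymp s_k/k$. At step $k$ we write
$\gamma=\beta(s_k)+\rho(s_k)\vartheta$, and we let $\vartheta_k$
correspond to $\gamma_k$.

We first bound the stochastic error. Let
\[
\eps_k=\max_{j\le k}\sup_{|\vartheta|\le c_0s_j}
\left|(\PP-E)X\left(\Delta I[Z\le X\trans\{\beta(s_j)+\rho(s_j)\vartheta\}]-V\wedge s_j\right)\right| .
\]
The coordinates of these functions belong to a bounded class of VC type
with constants depending only on $(b,p,S)$. By (\ref{eq:linear}), their
second moments are $\lesssim s_k$. For a VC type class bounded by one,
with second moments at most $\sigma^2\le1$, the expected supremum of
$|\PP-E|$ is at most a constant times
$\{\sigma^2\log(e/\sigma)/n\}^{1/2}+\log(e/\sigma)/n$
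\citep[Corollary 5.1]{cck2014}. Since $s_1\asymp n^{-3/4}$, we get
$E\eps_k\lesssim n^{-1/2}s_k^{2/5}$. Summing over dyadic values of $k$
gives $\max_k\eps_k/s_k^{3/8}=O_p(n^{-1/2})$. The nondecreasing sequence
$d_k=\eps_k+\delta_k\PP I(V\le2s_k)$ thus satisfies
\begin{equation}\label{eq:dk}
\max_kd_k/\delta_k=O_p(1),\qquad \max_kd_k/s_k=o_p(1).
\end{equation}
For the second claim, note that $n^{-1/2}s_1^{-5/8}\to0$. Also
$\PP I(V\le2s_k)=o_p(1)$ for $k\le K^{1/2}$ by C4, while
$\delta_k/s_k\to0$ for larger $k$.

Put $m_0=0$ and $m_j=\max_{l\le j}|\vartheta_l|$. Say that subject $i$ is
crossed at step $j$ if $Z_i<X_i\trans\gamma_j$. Let $\mu_j$ be the
fraction of subjects first crossed at step $j$, so that
$\sum_j\mu_j\le1$. We work on the event that $\max_kd_k/s_k$ is below a
small constant. We show by induction that $\gamma_k$ exists, that
$|\vartheta_k|\le c_0s_k$, and that
\begin{equation}\label{eq:gronwall}
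m_k\le c_2\Big\{d_k+\sum_{j<k}(\mu_j+\mu_{j+1})m_j\Big\}
\end{equation}
for a constant $c_2$. By the discrete Gronwall inequality,
(\ref{eq:gronwall}) up to step $k$ implies $m_k\le c_2e^{2c_2}d_k$.

Suppose that the claims hold before step $k$. Let
$a_{ij}=s_j+\xi(s_j,X_i,\vartheta_j)$ and $a_{i0}=0$. A subject first
crossed at step $j<k$ has $a_{i,j-1}\le V_i<a_{ij}$. Hence $V_i\le2s_k$
and
\[
|\sigma_{ik}-V_i\wedge s_k|\le|s_j-V_i|\lesssim\delta_k+m_j .
\]
A subject not yet crossed has $V_i\ge a_{i,k-1}$, and hence
\[
\sigma_{ik}-V_i\wedge s_k=(s_k-V_i)_+\lesssim\delta_k+m_{k-1}.
\]
Up to a positive factor, a subgradient of (\ref{eq:lp}) is
\[
\Psi(\vartheta)=\PP X\{\Delta I(Z\le X\trans\gamma)-V\wedge s_k\}
-\PP X(\sigma_{\cdot k}-V\wedge s_k).
\]
For $|\vartheta|\le c_0s_k$, the first term is within $\eps_k$ of
$E\{X\int_{s_k}^{s_k+\xi}Y(u)du\}$. The inner product of this expectation
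with $\vartheta$ is $\gtrsim|\vartheta|^2$, by (\ref{eq:linear}) and C4.
Through the second term, a subject not yet crossed contributes negatively
to $\vartheta\trans\Psi(\vartheta)$ only if $V_i<s_k$ and
$X_i\trans\vartheta>0$. Let $\mu(\vartheta)$ be the fraction of such
subjects. For constants $c_1,c_2>0$ we obtain
\begin{equation}\label{eq:coercive}
\vartheta\trans\Psi(\vartheta)\ge c_1|\vartheta|\Big[|\vartheta|
-c_2\Big\{d_k+\sum_{j<k}\mu_jm_j+\mu(\vartheta)m_{k-1}\Big\}\Big].
\end{equation}
The expression in braces is at most $(1+c_2e^{2c_2})d_k$. On our event,
(\ref{eq:coercive}) is therefore positive when $|\vartheta|=c_0s_k$. By
convexity, minimizers exist and they all lie inside this sphere.

Convexity also gives $\vartheta_k\trans\Psi(u\vartheta_k)\le0$ for
$0<u<1$. Every subject counted in $\mu(u\vartheta_k)$ has $V_i<s_k<a_{ik}$,
and so is first crossed at step $k$. Thus $\mu(u\vartheta_k)\le\mu_k$.
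Letting $u\uparrow1$ in (\ref{eq:coercive}) bounds $|\vartheta_k|$ by the
right side of (\ref{eq:gronwall}). That side increases with $k$, so it
bounds $m_k$ too. The induction is complete, and (\ref{eq:dk}) gives
$\max_k|\vartheta_k|/\delta_k=O_p(1)$.

It remains to interpolate. The knots $t_j=s_{j\ell}$ satisfy
$t_1\asymp\zeta_n$, $t_{j+1}\le3t_j$ and
$t_{j+1}-t_j\asymp\ell\delta_{j\ell}\asymp\ell n^{-1/2}t_j^{1/3}$. The
increment of $x\trans\beta$ between $t_j$ and $t_{j+1}$ is
$\asymp\rho(t_j)(t_{j+1}-t_j)$, and the errors at these knots are smaller
by a factor $O_p(1/\ell)$. So with probability tending to one,
$x\trans\wt\beta'\asymp\rho(t_j)$ between them, for all $j$ and $x$. By
(\ref{eq:linear}) at the knots, $a(s,x)$ then lies in
$[t_j/2,3t_{j+1}/2]$ and below $S_1$. Hence
$a'=x\trans\wt\beta'/Q'(a,x)\asymp1$ on $[t_1,S]$, and $a'=0$ before $t_1$.

By (\ref{eq:holder}), the error of interpolating $\beta$ itself, divided
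by $\rho$, is $\lesssim(t_{j+1}-t_j)^{3/2}t_j^{-1/2}\asymp\zeta_n$.
Therefore, uniformly in $s$,
\[
|\theta(s)|\le O_p(1)n^{-1/2}s^{1/3}+O(\zeta_n).
\]
For a large constant $c_3$, with probability tending to one,
$|\theta(s)|\le c_0s$ for all $s\ge c_3\zeta_n$. At these levels
(\ref{eq:linear}) bounds $|a-s-w\trans\theta|$ by a multiple of
$|\theta|^{3/2}s^{-1/2}=O_p(\zeta_n)$. For $s<c_3\zeta_n$, monotonicity
gives $0\le a(s,x)\le2c_3\zeta_n$, and $|\theta(s)|=O_p(\zeta_n)$. \qed

\subsection{Proof of Lemma \ref{lem:direction}}

The claims about $\kappa_j$ follow from C3 and uniform integrability. The
oscillation of $v$ on $\cC_j\cup\cC_{j+1}$ is at most
$\eta^{1/2}\kappa_j$. For $j\ge1$, let $\bar v_j$ be the mean of $v$ on
$\cC_j$ with weight $\rho$, and let $v_j^*$ be the unweighted mean. Since
$|v|=1$, we have $0\le1-|\bar v_j|\le\eta\kappa_j^2$. By Lemma
\ref{lem:pilot} and (\ref{eq:holder}), uniformly in $j\ge1$,
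\[
D_j=\Big(\int_{\cC_j}\rho\Big)\{\bar v_j+O_p(n^{-1/2}/\eta)\},
\]
and $n^{-1/2}/\eta=o(\eta)$ by C5. As $\eta\le\eta^{1/2}\kappa_j$, this
gives the two bounds on $\cC_j$. With (\ref{eq:holder}), it also gives the
claim about $\wh\rho$.

By (\ref{eq:holder}), $\rho$ varies on $\cC_j$ by a factor
$1+O(j^{-1/2})$. Thus $|\bar v_j-v_j^*|\lesssim j^{-1/2}\eta^{1/2}\kappa_j$,
and
\[
\frac1\eta\sum_{j\ge1}|\wh v(j\eta)-v_j^*|^2\lesssim
\sum_{j\ge1}\frac{\kappa_j^2}j+\eta\sum_j\kappa_j^4+o_p(1)=o_p(1).
\]
So $\wh v'$ is within $o_p(1)$ in $L_2$ of the step function that equals
$(v^*_{j+1}-v_j^*)/\eta$ on each interior cell and zero on the two end
cells. This step function is a local average of $v'$ with a triangular
kernel. The averaging operators are uniformly bounded on $L_2$, and they
converge to the identity on continuous functions. They therefore converge
uniformly on compact subsets of $L_2$, which proves
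$\|\wh v'-v'\|_2=o_p(1)$. \qed

\subsection{Proof of Theorem \ref{th:bound}}

Let $U$ be right continuous and of bounded variation, with no jump at $t$,
and let $z=\cL_HU$. The function $\Pi_t\trans z_1-\Theta_t\trans z_2$
vanishes at $0$ and at $S$, and it jumps by $-z_1(t)$ at $t$. All terms
involving $H$ cancel from its differential, since $A$ and $R$ are
symmetric. Hence
\begin{equation}\label{eq:dual}
z_1(t)=\int_0^S(\Pi_t\trans dU_1-\Theta_t\trans dU_2).
\end{equation}
For $\theta\in\HH$, the input $dU=(\theta'+\Gamma\theta;-R\theta)ds$ has
the solution $z=(\theta;0)$. By (\ref{eq:split}) and (\ref{eq:dual}),
\begin{equation}\label{eq:reproduce}
E\int_0^Sg_t\,(w\trans\theta)'Y\,ds
=\int_0^S\{\Pi_t\trans(\theta'+\Gamma\theta)+\Theta_t\trans R\theta\}ds=\theta(t).
\end{equation}
The columns of $\Theta_t$ lie in $\HH$, so the components of $\phi_t$ lie
in $\cT_3$. By (\ref{eq:reproduce}), the covariance of $\phi_t$ with the
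score of a submodel in Proposition \ref{pro:tangent} is
$\rho(t)\theta(t)=h(t)$. This is the derivative of $\beta(t)$ along the
submodel, so $\phi_t$ is the efficient influence function.

Taking for $\theta$ the columns of $\Theta_u$ in (\ref{eq:reproduce})
gives the formula for $\Sigma(t,u)$. The Cauchy--Schwarz inequality gives
the variational formula, with equality at $\theta=\Theta_tc$. The
statement about regular estimators is the convolution theorem for a
parameter that is differentiable along a linear tangent set
\citep[Theorem 25.20]{vdv1998}. The argument is unchanged if only
submodels with $k_0=0$ are used. \qed

\subsection{Proof of Theorem \ref{th:eff}}

It suffices to prove the expansion for the curve of Step 4, with the
average $\PP$ over the second half. We condition on the first half and
work on the events of Lemmas \ref{lem:pilot} and \ref{lem:direction}. Write
$a_i(s)=a(s,X_i)$. Then $\wt N_i=N_i\circ a_i$ and $\wt Y_i=Y_i\circ a_i$.
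Consider the filtration generated at level $s$ by all the $(X_i,C_i)$ and
by $N_i(u)$, $u\le a_i(s)$. The subjects are independent and each $a_i$ is
continuous and nondecreasing. Hence the processes $\wt M_i=M_i\circ a_i$
are orthogonal martingales, with
\[
d\wt M_i=d\wt N_i-\wt Y_i\,da_i,\qquad
d\langle\wt M_i\rangle=\wt Y_i\,da_i\lesssim ds .
\]
The $\wt Y_i$ are left continuous, so $\wh f$ is predictable. Since
$\wt Y_i(s)\ge Y_i(S_1)$, C4 bounds the smallest eigenvalue of $\wh A(s)$
below by a positive constant, for all $s$, with probability tending to
one. We may set $\wh f=0$ at levels where this bound fails.

Put $e_i(s)=a_i(s)-s-\wh w(s,X_i)\trans\theta(s)$, with $\theta$ as in
Lemma \ref{lem:pilot}. Then
\[
d\wt N_i-\wt Y_i\,ds=\wt Y_i\,d(\wh w\trans\theta)+\wt Y_i\,de_i+d\wt M_i .
\]
The identities (\ref{eq:split}) and $\PP(\wt Y\wh w\wh r\trans)=0$ hold
exactly for the estimated quantities. Therefore $\wh U=T_1+T_2+T_3$, where
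\[
T_1(s)=\int_0^s(\theta'+\wh\Gamma\theta;-\wh R\theta)du,\quad
T_2(s)=\PP\int_0^s\wh f\,\wt Y\,de,\quad
T_3(s)=\PP\int_0^s\wh f\,d\wt M .
\]
Since $\cL_{\wh H}T_1=(\theta;0)$, the error $\wh\theta-\theta$ is the
first block of $\cL_{\wh H}(T_2+T_3)$.

We begin with the coefficients. Because $w'$ and $\Gamma$ are linear in
$v'$, we can write
\[
f(s,x)=B(s,x)\{1;v'(s)\},\qquad \wh f(s,x)=\wh B(s,x)\{1;\wh v'(s)\}.
\]
Here $B$ is a fixed function of $x$, of $v(s)$, and of the second and
third moments $E(Yw_kw_l)$ and $E(Yw_kw_lw_m)$. It is bounded and
Lipschitz on the range of arguments that occurs. The matrix $\wh B$ is the
same function of the estimated quantities. We have
$\|\wh v-v\|_\infty=o_p(1)$, and by Lemma \ref{lem:pilot},
\[
\int_0^S|\wt Y_i-Y_i|ds\le2\sup_{s,x}|a(s,x)-s|=O_p(n^{-1/2}).
\]
Replacing $\PP$ by $E$ in the moments of $Y$ and $w$ costs $O_p(n^{-1/2})$
in $L_1(ds)$, by Fubini's theorem. Thus $\sup_x|\wh B-B|$ is bounded, and
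it is $o_p(1)$ in $L_1(ds)$. No continuity of the censoring is used here.
Lemma \ref{lem:direction} and the uniform integrability of $|v'|^2$ now
give the first part of
\begin{equation}\label{eq:coef}
\int_0^S\sup_x|\wh f-f|^2ds=o_p(1),\qquad \|\wh H-H\|_1=o_p(1).
\end{equation}
The second part follows in the same way. Indeed, the entries of $H$ are
polynomials of degree at most two in $v'$, whose coefficients are bounded
and are estimated with error $o_p(1)$ in $L_1(ds)$.

We next bound $T_2$. Let $u_j$ be the value of $(1;\wh v')$ on $\cC_j$,
with $u_{-1}=u_0$. Let $\nu_j$ be the decrease of $\PP\wt Y$ over $\cC_j$,
so that $\sum_j\nu_j\le1$. By Lemmas \ref{lem:pilot} and
\ref{lem:direction}, uniformly in $j$,
\[
|u_j|\lesssim\eta^{-1/2}\kappa_j,\qquad
\bar e_j\equiv\max_i\sup_{\cC_j}|e_i|=O_p(\zeta_n+n^{-1/2}\eta^{1/2}\kappa_j).
\]
The total variation of $\wh B(\cdot,X_i)\wt Y_i$ on $\cC_j$, averaged over
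$i$, is $\lesssim\nu_j+\eta|u_j|$. We integrate by parts on each cell and
combine the boundary terms at each knot. This gives
\[
\|T_2\|_\infty\lesssim\max_j\bar e_j|u_j|
+\sum_j\bar e_j\{|u_j|(\nu_j+\eta|u_j|)+|u_j-u_{j-1}|\}.
\]
Since $\sum_j|u_j|\lesssim1/\eta$, the part containing $\zeta_n$ is
$O_p(\zeta_n/\eta)$, which is $o_p(n^{-1/2})$ by C5. The other part is
$O_p(n^{-1/2})$ times
\[
\max_j\kappa_j^2+\eta^{1/2}\sum_j\kappa_j^3
+\Big(\sum_j\kappa_j^2\Big)^{1/2}\Big(\eta\sum_j|u_j-u_{j-1}|^2\Big)^{1/2}.
\]
The first two terms tend to zero. In the last term,
\[
\eta\sum_j|u_j-u_{j-1}|^2=\int_0^{S-\eta}|\wh v'(s+\eta)-\wh v'(s)|^2ds=o_p(1),
\]
by Lemma \ref{lem:direction} and the uniform continuity of translation on
compact subsets of $L_2$. Hence $\|T_2\|_\infty=o_p(n^{-1/2})$.

We now compare $T_3$ with $W(s)=\PP\int_0^sf\,dM$. By (\ref{eq:coef}), the
predictable variation of $n^{1/2}\PP\int(\wh f-f)d\wt M$ is $o_p(1)$. By
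Lenglart's inequality \citep[Section II.5]{abgk1993}, we may replace
$\wh f$ by $f$ in $T_3$ at a cost of $o_p(n^{-1/2})$.

Fix $\delta>0$. The arguments of $B$ have total variation $\lesssim1$, and
$v'$ lies in a compact subset of $L_2$. So there is a function $f^*(s,x)$,
constant in $s$ on finitely many intervals, with
$\int\sup_x|f-f^*|^2ds\le\delta^2$. The number of intervals and
$\sup|f^*|$ can be bounded in terms of $\delta$ and the uniform class. By
Doob's inequality, replacing $f$ by $f^*$ changes both
$\PP\int f\,d\wt M$ and $W$ by a process whose expected supremum is
$\lesssim\delta n^{-1/2}$.

After this replacement, the difference of the two integrals is a finite
sum of terms $\PP\psi(X)\{\wt M(u)-M(u)\}$ with bounded $\psi$ and
$u\in[0,S]$. For fixed $u$, such a term has conditional mean zero and
variance $O\{\sup_x|a(u,x)-u|/n\}$. It is thus $o_p(n^{-1/2})$. The
processes $n^{1/2}\PP\psi\wt M$ and $n^{1/2}\PP\psi M$ are martingales,
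each in its own filtration, with bounded intensities and jumps of order
$n^{-1/2}$. By the Burkholder--Rosenthal inequality, their oscillations on
an interval of length $d$ have fourth moment $O(d^2+d/n)$. A union bound
over $O(1/d)$ intervals, with $d$ arbitrarily small, makes the bound
$o_p(n^{-1/2})$ uniform in $u$. As $\delta$ was arbitrary,
\[
\|T_3-W\|_\infty=o_p(n^{-1/2}).
\]

Doob's inequality gives $\|W\|_\infty=O_p(n^{-1/2})$. By Lemma
\ref{lem:bvp}, (\ref{eq:coef}) and (\ref{eq:dual}), uniformly in $t$,
\[
\wh\theta(t)-\theta(t)=(\cL_HW)_1(t)+o_p(n^{-1/2})
=\PP\int_0^Sg_t\,dM+o_p(n^{-1/2}),
\]
where the last integral is taken right continuous in $t$. On $[t_0,S]$,
\[
\frac{\wt\beta-\wh\rho\,\wh\theta-\beta}{\rho}
=-(\wh\theta-\theta)+\Big(1-\frac{\wh\rho}{\rho}\Big)\wh\theta ,
\]
and the last term is $o_p(n^{-1/2})$ by Lemmas \ref{lem:pilot} and
\ref{lem:direction}. Averaging over the two halves proves the expansion.

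At a fixed distribution, $n^{-1/2}\sum_i\int_0^\cdot f(s,X_i)dM_i(s)$
converges weakly to a continuous Gaussian martingale by Rebolledo's
theorem \citep[Section II.5]{abgk1993}. Its predictable variation
converges by the law of large numbers, and the Lindeberg condition holds
because $\sup_x|f|\in L_2$. Since $\cL_H$ is bounded and linear, the weak
convergence of $n^{1/2}(\wh\beta-\beta)$ follows. Regularity follows from
(\ref{eq:reproduce}) and Le Cam's third lemma. \qed

\subsection{Proof of Proposition \ref{pro:compare}}

(i) An efficient estimator has influence function $\phi_t$
\citep[Lemma 25.23]{vdv1998}. If it is also forward, then
\[
E(Yg_tg_t\trans)=\Pi_t\trans A^{-1}\Pi_t+\Theta_t\trans R\Theta_t=0
\quad\text{almost everywhere on }(t,S).
\]
So $\Pi_t=0$ and $\Theta_t'=-\Gamma\Theta_t$ there. The variational formula
in Theorem \ref{th:bound} shows that $\Theta_t(t)$ is positive definite.
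Hence $\Theta_t$ is nonsingular on $[t,S]$, and $R=0$ almost everywhere on
that interval.

At a level where $R=0$, we have $\Gamma\trans w=w'=-(w\trans v')w$ almost
surely on $\{Y=1\}$. Thus $-w\trans v'$ is an eigenvalue of $\Gamma$, and
it takes finitely many values. For some number $c$, it follows that
$X\trans(v'-cv)=0$ with positive probability. The density assumption
forces $v'=cv$. Since $v\trans v'=0$, we conclude that $v'=0$.

(ii) By (i), $v$ is constant on $(0,S]$. Then $\Gamma=R=0$, and
$g_t=A^{-1}w$ at levels below $t$. If this is linear in $X$ on the risk
set, then $1/(x\trans v)$, the first component of $w$, agrees with an
affine function on a set of positive Lebesgue measure. This forces
$v=(1,0,\dots,0)\trans$.

(iii) Let $X=(1,X_2)\trans$ with $X_2$ uniform on $[-1,1]$, and let
$\beta'(s)=s^{-1}\{1,\psi(s)\}\trans$ for all $s>0$. Here $\psi$ is
continuous and zero on $(0,t]$. After $t$ it is a triangular wave with
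$|\psi|\le1/2$ and slope $\pm\omega$, where $\omega\ge1/(S-t)$. Take any
censoring with $\pr\{C\ge Q(S_1,X)\mid X\}\ge1/2$. Conditions C1--C4 hold,
with $b$ depending on $\omega$, and $\rho(t)=1/t$.

For $\theta\in\HH$ we can write $w\trans\theta=\alpha+\gamma y$, where
$y=X_2/(1+\psi X_2)$, the functions $\alpha$ and $\gamma$ of $s$ have
square integrable derivatives, and $\gamma(t)=\theta_2(t)$. Then
$(w\trans\theta)'=\alpha'+\gamma'y-\gamma\psi'y^2$. The Gram matrix of
$(1,y,y^2)$ is positive definite, uniformly over $|\psi|\le1/2$. So for a
constant $c>0$ free of $\omega$,
\[
\cI(\theta)\ge c\int_t^S\{(\gamma')^2+\omega^2\gamma^2\}ds\ge\frac{c\,\omega}2\gamma(t)^2 .
\]
The last step uses
$\gamma(t)^2\le\int_t^{t+1/\omega}(\omega\gamma^2+2|\gamma\gamma'|)ds$. By
Theorems \ref{th:bound} and \ref{th:eff}, the slope of $\wh\beta(t)$ has
asymptotic variance at most $2/(c\,\omega t^2)$. This is below $\delta$ for
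large $\omega$.

Now consider a regular forward estimator of the slope, with integrand
$k_t$. By Le Cam's third lemma and the density of the functions $h/\rho$,
\[
-E\int_0^tk_t\,(w\trans\theta)'Y\,ds=\rho(t)\theta_2(t)\qquad\text{for all }\theta\in\HH .
\]
Take $\theta(s)=(0,s)\trans$. The right side is one, and
$(w\trans\theta)'=X_2$ on $(0,t)$. The Cauchy--Schwarz inequality gives
$E\int_0^tk_t^2Y\,ds\ge1/t$. \qed

\end{document}
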